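\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\X}{\mathscr X}
\newcommand{\C}{\mathscr C}
\newcommand{\sO}{\mathscr O}
\newcommand{\br}{\mathfrak{Br}}
\newcommand{\Dqc}{\mathsf D_{\mathrm{qc}}}
\newcommand{\Dcoh}{\mathsf D_{\mathrm{coh}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chom}{\underline{Hom}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lems}{Lemma}[subsection]
\newtheorem{props}[lems]{Proposition}
\newtheorem{cors}[lems]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The stack of coherent sheaves without Artin's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

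\begin{document}

\begin{abstract}
  We give a direct proof of Lieblich's theorem that coherent sheaves
  with proper support on a separated Artin stack form an Artin stack,
  and hence that branchvarieties do.  A complete family of finite type
  is obtained by taking the product of all deformations of a sheaf,
  and a smooth chart is then obtained as the equalizer of two maps to
  this family.  The proof uses no formal deformations, no existence
  theorem, no approximation theorem, and no obstruction theory.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{lieblich}, Lieblich shows that the branchvarieties of Alexeev
and Knutson \cite{alexeev-knutson} form an algebraic stack even when
the ambient space is not projective.  He deduces this, and the
existence of Quot spaces, from the algebraicity of the stack of
coherent sheaves, for which he appeals to Artin's criterion
\cite{artin}.

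The later proofs that we know of in the non-projective case take the
same route.  Hall \cite[Theorem 8.1]{hall-openness} streamlines the
criterion and supplies a two-step obstruction theory to handle an
ambient stack which is not flat over the base.  The Stacks Project
\cite[\emph{Quot and Hilbert Spaces}]{stacks} treats algebraic spaces,
and can dispense with obstructions at the cost of a stronger existence
theorem.  In each case a chart is reached in four steps.  One builds a
formal versal deformation, makes it effective by Grothendieck's
existence theorem, algebraizes it using Artin approximation, and
proves that versality is open.

The proof below uses none of the theorems behind these steps, and no
completion occurs in it.  The results that it does use are listed at
the start of \S\ref{S:coh}.  Throughout, $S$ is an algebraic space and
$Y\to S$ is a separated Artin stack of finite presentation.

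\begin{defn}
  For an $S$-scheme $T$, let $\coh_{Y/S}(T)$ be the groupoid of
  finitely presented $T$-flat quasi-coherent sheaves on $Y_T$ whose
  support is proper over $T$.  If $Y$ is Deligne-Mumford, let
  $\br_{Y/S}(T)$ be the groupoid of finite morphisms $X\to Y_T$ such
  that $X\to T$ is proper, flat, and finitely presented with
  geometrically reduced fibers.  These are the \emph{families of
  branchvarieties}.
\end{defn}

Our goal is the following pair of results, which are Theorems 2.1.1
and 1.2 of \cite{lieblich}.

\begin{thm}\label{T:coh}
  The stack $\coh_{Y/S}$ is algebraic and locally of finite
  presentation over $S$, and its diagonal is affine.
\end{thm}

There are two ideas in the proof.  First, all the deformations of a
given sheaf are described, on an affine cover of $Y$, by matrices of
polynomials of one fixed size and degree.  Their product is therefore
finitely presented near the closed fibers, and it descends to a scheme
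$Z$ of finite type from which every deformation is induced.  Second,
this property of $Z$ lets us construct two maps $p,e:Q\to Z$ over the
moduli stack, where $p$ is smooth, while $e$ kills tangent vectors and
makes every infinitesimal lifting problem solvable.  The locus $p=e$
is then a smooth chart.

\begin{thm}\label{T:branch}
  If $Y$ is Deligne-Mumford, then $\br_{Y/S}$ is algebraic and locally
  of finite presentation over $S$.
\end{thm}

This follows quickly from \ref{T:coh}, as we recall in
\S\ref{S:branch}.  The excellence of $S$ assumed in \cite{lieblich} is
not needed.  Separatedness is missing from the statements there, but
it is essential, as Hall \cite[\S8]{hall-openness} points out on the
basis of \cite{lundkvist-skjelnes}; in \S\ref{S:separated} we check
that both theorems fail without it.  The results of \cite{lieblich} on
limits and properness are a separate matter, and we do not discuss
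them.

\section*{Acknowledgments}

Lemma \ref{L:corep} and its proof are Hall's
\cite[Theorem B]{hall-base-change}, with a grading added; he notes an
analytic precedent due to Flenner.  The deduction of \ref{T:branch}
from \ref{T:coh} is Lieblich's.  Recovering a sheaf from finitely many
cohomology groups by means of the diagonal goes back to Beilinson
\cite{beilinson}.  To\"en and Vaqui\'e \cite{toen-vaquie} use
finiteness of the diagonal to construct moduli of objects in smooth
proper dg-categories without Artin's criterion, and this is the
closest precedent that I know.  Working over an infinite product of
rings by bounding the sizes of complexes is an idea found in Bhatt
\cite{bhatt}.  Treating infinitely many lifting problems at once is
familiar from the proofs of openness of versality in
\cite{hall-openness} and \cite[\emph{Artin's Axioms}]{stacks}.  The
equalizer in \ref{P:criterion} was suggested by Freyd's proof of the
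adjoint functor theorem and by the Fredholm arguments of Kuranishi and
Douady.

\section{The stack of coherent sheaves with proper support}
\label{S:coh}

This section contains the proof of \ref{T:coh}.  We use standard facts
about flatness, smoothness, and passage to the limit, and the
existence of dualizing complexes for rings essentially of finite type
over $\Z$ \cite[Chapter V]{hartshorne}.  We also use the following.
\begin{enumerate}
\item[(i)] A separated Artin stack of finite type over a Noetherian
  ring receives a proper surjection from a quasi-projective scheme.
  Higher direct images under proper morphisms of Noetherian stacks
  preserve coherence \cite[Theorems 1.1 and 1.2]{olsson}.
\item[(ii)] Let $A\to E\leftarrow B$ be ring maps, the first
  surjective.  Let $M$ and $N$ be flat modules over $A$ and $B$, with
  an isomorphism $M\otimes_AE\cong N\otimes_BE$.  Then
  $M\times_{M\otimes E}N$ is flat over $A\times_EB$, and its base
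  changes to $A$ and $B$ are $M$ and $N$
  \cite[Th\'eor\`eme 2.2]{ferrand}.
\item[(iii)] On any Artin stack, the derived category $\Dqc$ of
  complexes with quasi-coherent cohomology has small products
  \cite[Theorem B.1]{hnr}.
\end{enumerate}
As for any $t$-structure, a product of objects of $\Dqc^{\geq0}$ lies
in $\Dqc^{\geq0}$.

By descent and the usual limit arguments (\cite[\S8 and 11.2.6]{ega4},
\cite[Appendix B]{rydh}), $\coh_{Y/S}$ is an fppf stack and is
\emph{limit preserving}, that is, it commutes with filtered colimits
of rings.  Theorem \ref{T:coh} is \'etale local on $S$ and stable
under base change.  We may therefore assume that $S=\spec R$ with $R$
a finitely generated $\Z$-algebra.  Closed points of $R$-schemes of
finite type then have \emph{finite} residue fields.  From now on all
rings are $R$-algebras, and $\C=\coh_{Y/S}$.  We regard a
quasi-coherent sheaf on $Y_A$ as a quasi-coherent sheaf on $Y$ with an
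action of $A$.

\subsection{Charts as equalizers}

Let $\X$ be a limit preserving fppf stack over $R$ whose diagonal is
affine and of finite presentation.  A \emph{family} is an affine
$R$-scheme $Z$ of finite type with a morphism $Z\to\X$.  All maps
between schemes over $\X$ are understood to be maps over $\X$, so they
include a $2$-isomorphism.  Thus a map $T\to Z$ is a section of the
affine $T$-scheme $Z_T=Z\times_{\X}T$.  A \emph{test thickening} is a
square-zero closed immersion $T\subset T'$ of spectra of finite rings
over $\X$.

Let $\Omega_Z$ be the pullback of $\Omega_{Z_Z/Z}$ along the diagonal
$Z\to Z_Z$.  This is a coherent sheaf, functorial in the family $Z$,
whose pullback to any $Z_T$ is $\Omega_{Z_T/T}$.  So if $T\subset T'$
is a test thickening with ideal $I$, the extensions of a map $T\to Z$
to $T'$, when there are any, form a torsor under
$\Hom(\Omega_Z|_T,I)$.

\begin{props}\label{P:criterion}
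  Suppose that the following hold for every finite field $k$ and every
  $\xi:\spec k\to\X$.
  \begin{enumerate}
  \item[(B)] There is a family $Z$ such that, for every family $T$ and
    every $t\in T_\xi(k)$, some \'etale neighborhood $(T',t')$ of
    $(T,t)$ admits a map $T'\to Z$.  Here $t'$ is a $k$-point.
  \item[(L)] Every family $Z$ has a map to a family $Z_1$ such that,
    for every test thickening $T\subset T'$ and every $T\to Z$, the
    composite $T\to Z_1$ extends to $T'$.
  \item[(P)] Let $D$ be a nonempty finite $k$-scheme, lying over $\X$
    by way of $\xi$, and let $D\to P$ be a closed immersion into a
    family.  There is a map of families $P\to\bar P$ whose restriction
    to $D$ factors through $D\to\spec k$.
  \end{enumerate}
  Then $\X$ is algebraic and locally of finite presentation over $R$.
\end{props}
\begin{proof}
  It is enough to find, for each $\xi$, a family $W$ which is smooth
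  over $\X$ and has $W_\xi\neq\emptyset$.  Indeed, after base change
  to any family, the union of the images of these $W$ is open and
  contains every closed point.

  \emph{Construction.}  Take $Z$ as in (B) and $Z\to Z_1$ as in (L).
  The set $Z_\xi(k)$ is finite, and it is nonempty by (B) applied to
  $\spec k$.  Let $D\subset Z_\xi$ be the disjoint union of the
  first-order neighborhoods of its elements.  Choose a closed
  immersion $D\to\A^m_R$.  This gives closed immersions of $D$ into
  $Z\times\A^m$ and into $P=Z_1\times\A^m$.  By (P) there is a map
  $P\to\bar P$ which contracts $D$ to a $k$-point.  By (B) this point
  has an affine \'etale neighborhood $\bar Q\to\bar P$ with a map
  $\bar Q\to Z$.  Put
  \[
  Q=(Z\times\A^m)\times_{\bar P}\bar Q,\qquad
  p:Q\to Z\times\A^m\to Z,\qquad e:Q\to\bar Q\to Z.
  \]
  The maps $D\to Z\times\A^m$ and $D\to\spec k\to\bar Q$ define
  $\delta:D\to Q_\xi$.  These have three properties.
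  \begin{enumerate}
  \item[(a)] The map $p$ is smooth, and
    $\Omega_Q=p^*\Omega_Z\oplus\sO^m$, because $Q$ is \'etale over
    $Z\times\A^m$.
  \item[(b)] The map $p\delta$ is the inclusion $D\subset Z_\xi$, and
    $e\delta$ is constant, with value some $z\in Z_\xi(k)$.
  \item[(c)] For every test thickening $T\subset T'$ and every
    $f:T\to Q$, the map $ef$ extends to $T'$.  Indeed, $T\to P$
    extends by (L), hence so does $T\to\bar P$, and hence so does
    $T\to\bar Q$, since $\bar Q\to\bar P$ is \'etale.
  \end{enumerate}
  Let $W\subset Q$ be the equalizer of $p$ and $e$, that is, the
  closed subscheme on which $(p,e):Q\to Z\times_\X Z$ factors through
  the diagonal.  As $D$ contains every $k$-point of $Z_\xi$, it
  contains $z$.  By (b), $q=\delta(z)$ is a $k$-point of $W_\xi$.

  \emph{Smoothness.}  Put $M=p^*\Omega_Z|_W=e^*\Omega_Z|_W$ and
  consider the two maps
  \[
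  p^*,e^*:M\to\Omega_Q|_W=M\oplus\sO^m.
  \]
  The fiber of $M$ at $q$ is the cotangent space of $D$ at $z$.  By
  (b), on fibers at $q$ we have $\delta^*p^*=1$ and $\delta^*e^*=0$.
  Since $q:\spec k\to W$ is a closed immersion, we can lift $\delta^*$
  to a map $r:M\oplus\sO^m\to M$ with $rp^*=1$.  The endomorphism
  $r(p^*-e^*)$ of $M$ is the identity on the fiber at $q$.  Near $q$
  it is therefore surjective, and so bijective.  After replacing $W$
  by an affine neighborhood of $q$, the map $p^*-e^*$ has a left
  inverse.

  Now let $T\subset T'$ be a test thickening with ideal $I$, and let
  $f:T\to W$ be a map.  By (c), $pf=ef$ extends to $T'$.  As $p$ is
  smooth, $f$ extends to a map $f':T'\to Q$.  The maps $pf'$ and $ef'$
  differ by an element $\phi\in\Hom(M|_T,I)$.  Changing $f'$ by
  $\eta\in\Hom(\Omega_Q|_T,I)$ changes $\phi$ by
  $\eta\circ(p^*-e^*)$, so we can arrange that $\phi=0$.  Then $f'$
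  factors through $W$.

  For a morphism of schemes of finite type over $\Z$, smoothness can
  be tested at closed points by lifting along square-zero extensions
  of finite local rings \cite[17.14.2]{ega4}.  Thus $W\to\X$ is smooth
  after base change to any family.  Since $\X$ is limit preserving, it
  is smooth.
\end{proof}

It remains to check the hypotheses of \ref{P:criterion} for $\X=\C$.

\subsection{$\Hom$ spaces}

Let $\Lambda$ be a polynomial ring over $R$ in finitely many variables
(possibly none), graded by degree.  Graded quasi-coherent
$\sO_Y\otimes\Lambda$-modules are the quasi-coherent sheaves on
$Y\times[\spec\Lambda/\mathbf G_m]$.  We write $\Dqc(Y,\Lambda)$ and
$\Dcoh(Y,\Lambda)$ for the derived categories of this stack with
quasi-coherent and coherent cohomology.  In them, $\ext^i(K,C)$ means
the graded module $\bigoplus_d\Hom(K,C(d)[i])$.  We put
$\Lambda_A=\Lambda\otimes_RA$.

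\begin{lems}\label{L:corep}
  Let $A$ be essentially of finite type over $R$, let $F\in\C(A)$, and
  let $K$ be an object of $\Dcoh^-(Y_A,\Lambda)$ or of
  $\Dcoh^-(Y,\Lambda)$.  There is a bounded above complex $V$ of
  finite free graded $\Lambda_A$-modules with isomorphisms
  \[
  \ext^i(K,F\otimes_AN)\cong H^i\Hom_{\Lambda_A}(V,N),
  \]
  natural in the graded $\Lambda_A$-module $N$.
\end{lems}
\begin{proof}
  The second case reduces to the first by derived pullback along
  $Y_A\to Y$.  For a bounded below complex $N$ of graded
  $\Lambda_A$-modules put $\Phi(N)=\RHom(K,F\otimes_AN)$; recall that
  $F$ is $A$-flat.  Let $\omega_A$ be a dualizing complex for $A$ and
  let $\omega=\omega_A\otimes_A\Lambda_A$.  The functor
  $M^\dagger=\RHom(M,\omega)$ is a duality on complexes of graded
  modules with finitely generated cohomology, and it exchanges bounded
  below with bounded above.

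  The complex $\Phi(\omega)$ is bounded below.  Its cohomology is
  finitely generated by (i), since $F$ has proper support.  Let $V$ be
  a resolution of $\Phi(\omega)^\dagger$ by finite free graded
  modules.  For finitely generated $N$ we have, naturally in $N$,
  \[
  \Phi(N)\cong\Phi(\RHom(N^\dagger,\omega))
  \cong\RHom(N^\dagger,\Phi(\omega))\cong\RHom(V,N).
  \]
  The middle isomorphism is tensor-Hom adjunction, computed with a
  resolution of $N^\dagger$ by finite free modules.  Both sides of the
  asserted formula commute with filtered colimits in $N$, which gives
  the general case.
\end{proof}

\begin{cors}\label{C:hom}
  Let $F\in\C(A)$ and let $G$ be a finitely presented sheaf on $Y_A$.
  The functor $\chom(G,F):B\mapsto\Hom(G_B,F_B)$ is an affine
  $A$-scheme of finite presentation.  The diagonal of $\C$ is affine
  and of finite presentation.
\end{cors}
\begin{proof}
  We may assume that $A$ is of finite type.  Apply \ref{L:corep} with
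  $\Lambda=R$ and $K=G$.  Negative $\ext$ groups vanish for all $N$,
  so $V$ has no cohomology in positive degrees.  Hence
  $\Hom(G_B,F_B)=\Hom_A(H^0V,B)$, and $\chom(G,F)=\spec\sym H^0V$.  If
  also $G\in\C(A)$, then pairs of mutually inverse maps form a closed
  subscheme of $\chom(G,F)\times\chom(F,G)$.
\end{proof}

\subsection{Pinching and lifting}

\begin{lems}\label{L:pinch}
  The stack $\C$ satisfies \textup{(P)}.
\end{lems}
\begin{proof}
  Write $P=\spec A$ and $D=\spec E$, and let $F$ and $F_0$ be the
  sheaves over $P$ and $\xi$.  The subring $\bar A=A\times_Ek$ has
  finite index in $A$.  So $A$ is finite over $\bar A$, and $\bar A$
  is of finite type by the Artin-Tate lemma.  The subsheaf
  $\bar F=F\times_{F\otimes E}F_0$ of $F$ is therefore coherent on
  $Y_{\bar A}$, with proper support.  By (ii) it is flat over $\bar A$
  and induces $F$ and $F_0$, compatibly over $D$.  Take
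  $\bar P=\spec\bar A$.
\end{proof}

\begin{lems}\label{L:lift}
  The stack $\C$ satisfies \textup{(L)}.
\end{lems}
\begin{proof}
  Let $Z=\spec A$ carry the sheaf $F$.  Index the isomorphism classes
  of lifting problems by $\alpha$.  Each consists of a surjection
  $B'_\alpha\to B_\alpha$ with square-zero kernel $I_\alpha$, a map
  $A\to B_\alpha$, and a lift $F'_\alpha\in\C(B'_\alpha)$ of
  $F\otimes_AB_\alpha$.  By flatness there are exact sequences
  \begin{equation}\label{E:extension}
    0\to F\otimes_AI_\alpha\to F'_\alpha\to F\otimes_AB_\alpha\to0.
  \end{equation}
  The ring $A'=A\times_{\prod B_\alpha}\prod B'_\alpha$ is a
  square-zero extension of $A$ by $I=\prod I_\alpha$.  We will glue
  $F$ and all the $F'_\alpha$ to a sheaf over $A'$.

  For every quasi-coherent sheaf $G$ on $Y$ and every $i$ we have
  \begin{equation}\label{E:product}
    \ext^i_Y(G,F\otimes_AI)=\prod_\alpha\ext^i_Y(G,F\otimes_AI_\alpha).
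  \end{equation}
  For coherent $G$ this is immediate from \ref{L:corep}.  Thus the
  cone of $F\otimes I\to\prod(F\otimes I_\alpha)$, with the product
  taken in $\Dqc(Y)$, receives no nonzero map from a shift of a
  coherent sheaf.  The cone is bounded below, so if it were nonzero, a
  coherent subsheaf of its lowest cohomology sheaf would give such a
  map \cite[15.4]{lmb}.  Hence it is zero, and \eqref{E:product} holds
  for all $G$.

  Pull back the extensions \eqref{E:extension} to $F$.  By
  \eqref{E:product} they are induced by a single extension of
  $\sO_Y$-modules
  \[
  0\to F\otimes_AI\to F'\to F\to0.
  \]
  Fix maps $F'\to F'_\alpha$ realizing this.  By \eqref{E:product} for
  $i=0$ and $1$, a map from a quasi-coherent sheaf $G$ to $F'$ is the
  same as a collection of maps $G\to F$ and $G\to F'_\alpha$ which
  agree in each $F\otimes B_\alpha$.  This universal property gives an
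  action of $A'$ on $F'$.  It also shows that $a\in I$ acts as the
  composite of $F'\to F$ with $s\mapsto s\otimes a$.

  Consequently $F'/IF'=F$, and $I\otimes_AF\to F'$ is injective.  So
  $F'$ is $A'$-flat \cite[Tag 051C]{stacks}.  Being a flat lift of $F$
  across a nilpotent ideal, it is finitely presented and has the same
  support.  The maps $F'\otimes_{A'}B'_\alpha\to F'_\alpha$ are
  isomorphisms modulo $I_\alpha$, hence isomorphisms by flatness.  We
  have shown that each $\spec B_\alpha\to Z\to\spec A'$ extends over
  $\C$ to $\spec B'_\alpha$.  As $\C$ is limit preserving,
  $\spec A'\to\C$ factors through a family $Z_1$.
\end{proof}

\subsection{Boundedness}

Choose a smooth surjection $u:U\to Y$ with $U$ affine, and a closed
immersion $U\subset\A^n_R$.  Let $\gamma:U\to Y\times\A^n$ be the
resulting map.  Take $\Lambda=R[x_0,\dots,x_n]$, and identify $\A^n$
with the open substack $x_0\neq0$ of $[\spec\Lambda/\mathbf G_m]$.  We
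denote restriction to it by $M\mapsto M^\circ$.  On graded modules
this is the exact functor $M\mapsto M[1/x_0]_0$.  For
$K\in\Dcoh^b(Y,\Lambda)$ and $C\in\Dqc^+(Y,\Lambda)$, flat base change
gives
\begin{equation}\label{E:localize}
  \ext^i(K,C)^\circ=\ext^i_{Y\times\A^n}(K^\circ,C^\circ).
\end{equation}

Products in $\Dqc(Y)$ need not commute with restriction to $U$.  The
next lemma will let us compute their sections over $U$ nonetheless.

\begin{lems}\label{L:kernel}
  There is an object $K\in\Dcoh^b(Y,\Lambda)$ with
  $\Lambda^\circ$-linear isomorphisms
  \[
  \ext^i(K,C)^\circ\cong H^i(U,\mathrm L\gamma^*C^\circ),
  \]
  natural in $C\in\Dqc^+(Y,\Lambda)$.  In particular,
  $\ext^i(K,C\otimes_R\Lambda)^\circ\cong H^i(U,u^*C)$ for
  $C\in\Dqc^+(Y)$.
\end{lems}
\begin{proof}
  The map $\gamma$ is representable.  It is proper because $Y$ is
  separated, and it has finite Tor-dimension because its source and
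  target are smooth over $Y$.  So $\mathrm R\gamma_*\sO_U$ has
  coherent cohomology and, by the projection formula, finite
  Tor-dimension.  It is therefore perfect.  By \eqref{E:localize} and
  the projection formula, it suffices to find $K$ with
  $K^\circ\cong(\mathrm R\gamma_*\sO_U)^\vee$.

  In fact every object of $\Dcoh^b(Y\times\A^n)$ extends to
  $\Dcoh^b(Y,\Lambda)$.  Coherent sheaves extend by \cite[15.5]{lmb}.
  By \eqref{E:localize}, a map $K_1^\circ\to K_2^\circ$ extends to a
  map $K_1\to K_2(d)$ for some $d$, so its cone extends as well.  The
  claim follows by induction on the number of nonzero cohomology
  sheaves.
\end{proof}

\begin{lems}\label{L:proper-part}
  Let $H$ be a Noetherian henselian local ring and $Y'\subset Y_H$ an
  open substack containing the closed fiber.  Let $G$ be an $H$-flat
  coherent sheaf on $Y'$ whose closed fiber has proper support.  Then
  $G$ agrees with an object of $\C(H)$ on a neighborhood of the closed
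  fiber.
\end{lems}
\begin{proof}
  By (i) there is a proper surjection $\pi$ onto the support of $G$
  from an open subscheme $\Sigma$ of a projective $H$-scheme
  $\bar\Sigma$.  The closed fiber of $\Sigma$ is proper, so it is open
  and closed in that of $\bar\Sigma$.  It is therefore the closed
  fiber of an open and closed subscheme $\Sigma_1\subset\bar\Sigma$
  \cite[18.5.19]{ega4}.  Every nonempty closed subset of $\Sigma_1$
  meets the closed fiber.  It follows that $\Sigma_1\subset\Sigma$,
  and that $\pi(\Sigma_1)$ is disjoint from the closed set
  $\pi(\Sigma\setminus\Sigma_1)$, which misses the closed fiber.
  Remove the latter set from $Y'$.  The support of $G$ is now
  $\pi(\Sigma_1)$, which is proper over $H$ and hence closed in $Y_H$.
  Extend $G$ by zero.
\end{proof}

\begin{props}\label{P:bounded}
  The stack $\C$ satisfies \textup{(B)}.
\end{props}
\begin{proof}
  Let $F_0\in\C(k)$ correspond to $\xi$.  Index the isomorphism
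  classes of pairs $(T,t)$ as in (B) by $\alpha$.  Let $A_\alpha$ be
  the local ring of $T$ at $t$, and let $F_\alpha\in\C(A_\alpha)$ be
  the given sheaf, so that $F_\alpha\otimes_{A_\alpha}k\cong F_0$.
  Put
  \[
  A=\prod A_\alpha,\qquad C=\prod F_\alpha\in\Dqc^{\geq0}(Y),\qquad
  F=\mathscr H^0(C).
  \]
  The ring $A$ acts on $C$ factor by factor, so $F$ is a
  quasi-coherent sheaf on $Y_A$.  Splitting off one factor shows that
  $F\otimes_AA_\alpha=F_\alpha$.

  \emph{The sections of $F$ over $U$.}  Take $K$ from \ref{L:kernel},
  and let $V_\alpha$ be the complex attached to $K$ and $F_\alpha$ by
  \ref{L:corep}.  Regard $k$ as a graded $\Lambda_{A_\alpha}$-module
  on which the variables act by zero.  As $A_\alpha$ is local, we may
  take $V_\alpha$ minimal, meaning that $V_\alpha\otimes k$ has zero
  differential.  Then
  \[
  \Hom(V_\alpha^{-i},k)\cong\ext^i(K,F_0)
  \]
  as graded vector spaces.  Thus \emph{the number and the degrees of
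  the generators of $V_\alpha^{-i}$ do not depend on $\alpha$}.  Let
  $L_\alpha$ be the dual complex of $V_\alpha$, and let $L$ be the
  product of the $L_\alpha$, formed in each graded degree.  It follows
  that $L$ is a bounded below complex of finite free graded
  $\Lambda_A$-modules.

  The functors $\Dqc(Y,\Lambda)\to\Dqc(Y)$ which extract the graded
  pieces are right adjoints, and together they detect isomorphisms.
  Each $\Lambda_d$ is finite free over $R$.  Hence $C\otimes_R\Lambda$
  is the product of the $F_\alpha\otimes_R\Lambda$, and
  \[
  \ext^0(K,C\otimes_R\Lambda)_d
  =\prod\ext^0(K,F_\alpha\otimes_R\Lambda)_d
  =\prod H^0(L_\alpha)_d=H^0(L)_d.
  \]
  By \ref{L:kernel} we obtain an isomorphism
  \begin{equation}\label{E:sections}
    F(U)\cong H^0(L^\circ),
  \end{equation}
  which is $A[x_1,\dots,x_n]$-linear by naturality.

  \emph{Finite presentation and flatness.}  Consider the complex
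  $\bar L_\alpha=L_\alpha^\circ\otimes_{A_\alpha}k$ on $\A^n_k$.  For
  any graded $\Lambda_k$-module $N$, \ref{L:corep} and \ref{L:kernel}
  give
  \[
  H^i(\bar L_\alpha\otimes N^\circ)\cong
  H^i(U,\mathrm L\gamma^*(F_0\otimes_kN^\circ)).
  \]
  This vanishes for $i>0$, because $U$ is affine.  For $N=\Lambda_k$
  it is $H^i(U,u^*F_0)$, which also vanishes for $i<0$.  Every
  $k[x_1,\dots,x_n]$-module has the form $N^\circ$, so
  \begin{equation}\label{E:exact}
    H^1(\bar L_\alpha\otimes\kappa(w))=0\ \text{ for all }w\in\A^n_k,
    \qquad H^i(\bar L_\alpha)=0\ \text{ for }i<0.
  \end{equation}

  The part of $L^\circ$ in degrees $\leq2$ is given by finitely many
  polynomials.  It is thus the base change of a finite complex $J$ of
  finite free $A_1[x_1,\dots,x_n]$-modules, for some finitely
  generated subalgebra $A_1\subset A$.  Let $s_\alpha\in\spec A_1$ be
  the image of the closed point of $\spec A_\alpha$, and let $w$ be a
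  point of $\A^n_{A_1}$ over $s_\alpha$.  By the first part of
  \eqref{E:exact}, splitting off contractible summands of $J$ near $w$
  makes $J^1$ zero.  Hence, near $w$, the kernel of $J^0\to J^1$ is a
  vector bundle, and both it and $H^0(J)$ commute with base change.
  By the second part, the finite complex of vector bundles
  \[
  \cdots\to J^{-2}\to J^{-1}\to\ker(J^0\to J^1)
  \]
  is exact in negative degrees on the fiber over $s_\alpha$.  Its
  cokernel $H^0(J)$ is therefore $A_1$-flat at $w$
  \cite[Tag 00MI]{stacks}, and so near $w$ \cite[11.1.1]{ega4}.

  Intersect the union of these neighborhoods with $U_{A_1}$, and let
  $Y'\subset Y_{A_1}$ be the image.  This is an open substack
  containing the fiber over every $s_\alpha$.  By \eqref{E:sections},
  the restriction of $F$ to $Y'_A$ is finitely presented and $A$-flat.
  After enlarging $A_1$, we may therefore assume that it is the base
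  change of an $A_1$-flat coherent sheaf $G$ on $Y'$.  In particular,
  $G\otimes_{A_1}A_\alpha$ is the restriction of $F_\alpha$ to
  $Y'_{A_\alpha}$.

  \emph{The family.}  There are only finitely many points $s_\alpha$,
  since each underlies a $k$-point of $\spec A_1$.  Let $s$ be one of
  them and $H_s$ the henselization of $A_1$ at $s$.  The fiber of $G$
  at $s$ becomes $F_0$ over $k$, so it has proper support.  Thus
  \ref{L:proper-part} gives a sheaf $G^s\in\C(H_s)$, and the
  corresponding map $\spec H_s\to\C$ factors through a family $Z^s$.
  Put $Z=\coprod_sZ^s$.

  If $s_\alpha=s$, there is a local homomorphism from $H_s$ to the
  henselization $A_\alpha^h$.  The pullbacks of $G^s$ and $F_\alpha$
  to $A_\alpha^h$ are isomorphic on a neighborhood of the closed
  fiber.  This neighborhood contains their supports, which are proper,
  so they are isomorphic.  We obtain a map $\spec A_\alpha^h\to Z$
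  over $\C$.  Since $\C$ is limit preserving, it extends to an \'etale
  neighborhood of $(T,t)$.
\end{proof}

\begin{proof}[Proof of \ref{T:coh}]
  By \ref{C:hom}, \ref{L:pinch}, \ref{L:lift}, and \ref{P:bounded},
  the stack $\C$ has affine diagonal and satisfies all the hypotheses
  of \ref{P:criterion}.
\end{proof}

\section{Applications to branchvarieties}
\label{S:branch}

\subsection{The proof of \ref{T:branch}}

Sending $f:X\to Y_T$ to $f_*\sO_X$ identifies finite morphisms whose
source is proper, flat, and finitely presented over $T$ with objects
$F\in\coh_{Y/S}(T)$ carrying the structure of a commutative
$\sO_{Y_T}$-algebra.  Such a structure is a section of
\[
\chom(F\otimes F,F)\times_T\chom(\sO,F)
\]
satisfying the associative, commutative, and unit laws.  Each law
equates two morphisms to $\chom(F^{\otimes j},F)$, for $j=3,2,1$
respectively.  By \ref{C:hom}, the stack of algebras is therefore
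affine and of finite presentation over $\coh_{Y/S}$.  By \ref{T:coh},
it is algebraic and locally of finite presentation over $S$.

For such an $X\to T$, the set of points of $X$ at which the fiber is
geometrically reduced is open, by \cite[12.1.1]{ega4} applied to a
smooth cover of $X$.  Its complement has closed image in $T$, because
$X$ is proper.  Hence $\br_{Y/S}$ is an open substack of the stack of
algebras. \qed

\medskip

Quot spaces are obtained in the same way.  Let $G$ be a finitely
presented sheaf on $Y$, and let $F$ be the universal sheaf.  The
surjections form an open substack of $\chom(G,F)$, since the cokernel
of the universal map has proper support.  Its objects have no
nontrivial automorphisms, so it is an algebraic space.

\subsection{The need for separatedness}
\label{S:separated}

Let $Y$ be the affine line with doubled origin over a field, and let
$\xi$ be one of the origins, viewed as a sheaf or as a branchvariety.
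A deformation of $\xi$ over a Noetherian local ring $A$ has proper
support, so it lies in the affine line containing $\xi$ and is free of
rank one over $A$.  It is thus the graph of an element
$a\in\mathfrak m_A$.  This graph is closed in $Y_A$ if and only if $a$
is nilpotent.

Suppose that $\coh_{Y/S}$ or $\br_{Y/S}$ had a smooth chart of finite
type through $\xi$.  In its local ring at a point over $\xi$, with
residue field $\kappa$, we would have $a^N=0$ for some $N$.  By
smoothness the chart would induce the deformation $a=\epsilon$ over
$\kappa[\epsilon]/(\epsilon^{N+1})$, which is impossible.

\end{document}
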